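\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\mathsf t}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The optimal exponent in complex time Poisson estimates\\ for pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $P\ge0$ be an elliptic pseudodifferential operator of order $d>0$ on a closed $n$-dimensional manifold. The kernel of $e^{-tP}$ satisfies a Poisson estimate in the right half-plane, with a constant of size $(\cos\arg t)^{-N}$. We show that for scalar operators and $n\ge2$ the smallest possible exponent is $\max\{\frac nd-\frac12,n,n+d-1\}$. The same holds for systems in every dimension when $d\ge1$ or $d<\frac23$. Optimality follows from the construction of operators whose Schr\"odinger groups refocus a point source almost completely.
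\end{abstract}

\section*{Introduction}

Let $P\ge0$ be a selfadjoint, classical, elliptic pseudodifferential operator ($\psi$do) of order $d>0$, acting in a Hermitian vector bundle over a closed connected Riemannian manifold $M$ of dimension $n$. Write $\K_V(x,y,t)$ for the kernel of $V(t)=e^{-tP}$, $\gamma(P)$ for the lowest eigenvalue, and $d(x,y)$ for the distance. Gimperlein and Grubb \cite{GG14} proved that for $t=e^{i\theta}|t|$ with $|\theta|<\frac\pi2$,
\begin{equation}\label{P}\tag{$*$}
|\K_V(x,y,t)|\le C(\cos\theta)^{-N}e^{-\gamma(P)\operatorname{Re}t}
\frac{|t|}{(d(x,y)+|t|^{1/d})^d}\bigl((d(x,y)+|t|^{1/d})^{-n}+1\bigr),
\end{equation}
with $N=\max\{\frac nd,\frac{7n}2+4d+7\}$. We ask for the smallest $N$. The dependence on $\theta$ has also been studied in two more special settings.

1) For the Dirichlet-to-Neumann operator of a smooth domain, where $d=1$, ter Elst and Ouhabaz \cite{EO14} obtained \eqref{P} with an exponent quadratic in $n$.

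2) For the fractional Laplacian on $\R^n$, Zhao and Zheng \cite{ZZ20} obtained Poisson estimates with the exponents $\frac nd-\frac n2$ for $d<1$ and $\frac n2+d-1$ for $d>1$. They also treated Kato class potentials. Merz \cite{M21} studied fractional Schr\"odinger operators by the Phragm\'en--Lindel\"of principle.

For general operators the answer is given by the number
$$
N_*=\max\Bigl\{\frac nd-\frac12,\ n,\ n+d-1\Bigr\}.
$$

\begin{bigthm}\label{A}
The estimate \eqref{P} holds with $N=N_*$ if the principal symbol of $P$ is scalar. It holds with $N=N_*$ for arbitrary systems if $d\ge1$ or $d<\frac23$. For arbitrary systems with $\frac23\le d<1$ it holds with every $N>1+\frac{n-1}d$.
\end{bigthm}

\begin{bigthm}\label{B}
For all $n\ge1$, $d>0$ and $N<N_*$ there is an operator $P$ of order $d$ on an $n$-dimensional torus for which \eqref{P} fails. It can be taken scalar if $n\ge2$, and of size at most $2\times2$ if $n=1$.
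\end{bigthm}

This settles the question for scalar operators of every order in dimension $n\ge2$, and for systems of order $d\notin[\frac23,1[\,$. For systems in the remaining range our answer is incomplete. If $n=1$ or $d=\frac23$, the infimum of the admissible exponents is $N_*$, but we do not know whether it is attained. Otherwise we only locate it in $[N_*,1+\frac{n-1}d]$, an interval of length less than $\frac12$.

The upper estimates use iterated commutators, as in \cite{EO14}, on the frequency dependent time scale familiar from Burq, G\'erard and Tzvetkov \cite{BGT04}. When $d<1$ we also use dispersion in the radial frequency variable. For systems this is obtained from a scaling vector field, with no hypothesis on the multiplicities of the eigenvalues of the symbol.

Most of the work goes into Theorem \ref{B}. Radial dispersion is present whenever $d\ne1$, so one might expect that $n$ and $n+d-1$ can also be lowered by $\frac12$. We construct operators in which this dispersion is undone. The construction on the circle uses an idea from Barrington's theorem \cite{B89} and its version for unitary $2\times2$ matrices \cite{AMP02}. The scalar construction imitates the compression of optical pulses by diffraction gratings \cite{T69}. Its gratings are made from an open version of the quantized baker's map \cite{BV89}; see \cite{NSZ11} for the relation between Hamiltonians and open quantum maps.

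\medskip
\noindent{\it Outline.} Section 1 contains the commutator estimates, and Section 2 the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section 3 (constant coefficients, systems on the circle) and Section 4 (scalar operators).

\section{Preliminaries}

{\it Notation:} We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. A quantity is \emph{negligible} if it decays faster than every power of the large parameter ($1/h$ or $\lambda$). The function $\check f$ is defined by $f(\mu)=\int\check f(\sigma)e^{-i\sigma\mu}\dd\sigma$. Van der Corput's lemma is the estimate $|\int e^{i\Theta}a|\lesssim\kappa^{-1/2}(\|a\|_\infty+\|a'\|_1)$ on an interval where $|\Theta''|\ge\kappa$.

\medskip
The principal symbol of $P$ is denoted $p^0$. Positive powers of $P$ are classical $\psi$do's \cite{S67}. We use the semiclassical calculus and Egorov's theorem as presented in \cite{DS99,Z12}.

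For $0<h\le1$, let $H^s_h$ be the Sobolev space with norm $\|(1+h^dP)^{s/d}u\|_2$. By a \emph{test operator} we mean multiplication by a smooth function, or $hX$ with $X$ a first order differential operator with scalar principal symbol. For $T\ge h$, we say that a family of operators belongs to $\A_T$ if, for all $m\ge0$ and all $s$, its $m$-fold commutators with test operators are $O(T^m)$ from $H_h^{-s}$ to $H^s_h$, uniformly in $h$, $T$ and any other parameters. The class $\A_T$ is an algebra, contains $\A_h$, and is stable under multiplication by smooth functions.

\begin{lem}\label{comm}
Let $\chi$ run through a bounded subset of $C_c^\infty(\,]0,\infty[\,)$.

$1^\circ$ If $R$ is a $\psi$do of order $r\in\R$, then $h^rR\chi(h^dP)\in\A_h$. In local coordinates, $\chi(h^dP)$ differs from $\chi(p^0)(x,hD)$ by an operator that is $O(h)$ from $L_2$ to every $H_h^s$.

$2^\circ$ If $T\ge h$ and $|\sigma|\le Th^{d-1}$, then $e^{-i\sigma P}\chi(h^dP)\in\A_T$.

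$3^\circ$ The kernel of $F\in\A_T$ satisfies $|\K_F(x,y)|\lesssim h^{-n}(1+d(x,y)/T)^{-m}$ for every $m$.
\end{lem}

\begin{proof}
$1^\circ$. An $m$-fold commutator of $h^rR$ in which $j$ functions occur has the form $h^m\cdot h^{r-j}R'$, with $R'$ of order $r-j$. If $r\ge m$, it is therefore $O(h^m)$ from $H_h^{s+r}$ to $H_h^s$. We apply this to $Q=(h^dP)^K$, with $K$ a large integer. Write $\chi(h^dP)=\chi_K(Q)$ and use the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS99},
$$
\chi_K(Q)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\chi_K(z)(Q-z)^{-1}\dd^2z,
$$
where $\tilde\chi_K$ is a compactly supported almost analytic extension. An $m$-fold commutator of the resolvent is a sum of products in which at most $m+1$ resolvents alternate with commutators of $Q$. Each resolvent is $O(|\operatorname{Im}z|^{-1})$ from $H^s_h$ to $H_h^{s+Kd}$. So the commutator of $\chi(h^dP)$ is $O(h^m)$ between these spaces. Since $K$ is arbitrarily large, $\chi(h^dP)\in\A_h$. For general $R$, write $h^rR\chi(h^dP)=h^{r+Kd}RP^K\psi(h^dP)$ with $\psi(\nu)=\nu^{-K}\chi(\nu)$.

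For large $K$ the semiclassical symbol of $Q$ is $(p^0)^K+O(h)$ in any prescribed finite number of symbol seminorms, also at $\xi=0$. The last assertion follows by inserting the parametrix with symbol $((p^0)^K-z)^{-1}$ in the same formula.

$2^\circ$. Choose real $\chi_1,\psi\in C_c^\infty(\,]0,\infty[\,)$ with $\chi_1=1$ and $\psi(\nu)=\nu$ on $\supp\chi$. The operator equals $\chi_1(h^dP)\exp(-i\sigma h^{-d}\psi(h^dP))\chi(h^dP)$. By $1^\circ$ and repeated use of Duhamel's formula, an $m$-fold commutator of the middle factor has $L_2$-norm $\lesssim h^m(1+|\sigma|h^{-d})^m\lesssim T^m$.

$3^\circ$. Point masses have norm $O(h^{-n/2})$ in $H_h^{-n}$. Hence $|\varphi(x)-\varphi(y)|^m|\K_F(x,y)|\lesssim h^{-n}T^m$ for $\varphi\in C^\infty(M)$. Take for $\varphi$ the coordinates of an embedding of $M$.
\end{proof}

\section{Upper estimates in the right half-plane}

Put $\varepsilon=\cos\theta$ and $\tau=\operatorname{Im}t$. Choose a smooth partition of unity $1=\chi_0(\nu)+\sum_h\chi(h^d\nu)$ on $[0,\infty[\,$, where $h$ runs through $1,\frac12,\frac14,\dots$, $\chi_0$ has compact support, and $\chi\in C_c^\infty(\,]0,\infty[\,)$. With $\rho=|t|h^{-d}$ and $0<c<\inf\supp\chi$ we have
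\begin{equation}\label{dyad}
F_h:=e^{-tP}\chi(h^dP)=e^{-c\varepsilon\rho}e^{-i\tau P}\chi_{t,h}(h^dP),
\end{equation}
where $\chi_{t,h}(\nu)=e^{-\varepsilon\rho(\nu-c)}\chi(\nu)$ is bounded in $C_c^\infty$. Since $\rho$ runs through a geometric progression,
\begin{equation}\label{sum}
\sum_h\rho^ae^{-c\varepsilon\rho}\lesssim\varepsilon^{-a}\quad\text{for }a>0.
\end{equation}

\begin{pro}\label{basic}
For all $d>0$ and $\operatorname{Re}t>0$,
\begin{align}
|\K_V(x,y,t)|&\lesssim\varepsilon^{-(n+d-1)}|t|\,d(x,y)^{-n-d},\label{off}\\
|\K_V(x,y,t)|&\lesssim1+(\varepsilon|t|)^{-n/d}.\label{on}
\end{align}
\end{pro}

\begin{proof}
The estimate \eqref{on}, which is already in \cite{GG14}, follows by summing $|\K_{F_h}|\lesssim h^{-n}e^{-c\varepsilon\rho}$.

Let $r=d(x,y)>0$. Off the diagonal, $\K_V$ is the kernel of
$$
V(t)-I=(e^{-tP}-I)\chi_0(P)+\sum_h\bigl(F_h-\chi(h^dP)\bigr).
$$
The first term has finite rank and kernel $O(|t|)$. If $\rho\le1$, then $F_h-\chi(h^dP)\in\rho\A_h$ by Lemma \ref{comm}. If $\rho>1$, then $\chi(h^dP)\in\rho\A_h$. The kernels of all these terms add up to at most a constant times
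$$
|t|\sum_hh^{-n-d}(1+r/h)^{-n-d-1}\lesssim|t|r^{-n-d}.
$$
There remain the $F_h$ with $\rho>1$. By \eqref{dyad} and Lemma \ref{comm} with $T=h\rho$,
$$
|\K_{F_h}(x,y)|\lesssim e^{-c\varepsilon\rho}h^{-n}(h\rho/r)^{n+d}=|t|r^{-n-d}\rho^{n+d-1}e^{-c\varepsilon\rho}.
$$
Now use \eqref{sum}.
\end{proof}

For $d<1$ we have to improve \eqref{on}.

\begin{pro}\label{disp}
Let $d<1$ and $F=e^{-i\tau P}\chi(h^dP)$, with $\chi$ as in Lemma \ref{comm}. Put $\rho=|\tau|h^{-d}$ and $T=h\rho$. There is $T_0>0$ such that the following holds for $\rho\ge1$ and $T\le T_0$.

$1^\circ$ If $p^0$ is scalar, then $|\K_F|\lesssim h^{-n}\rho^{-1/2}$.

$2^\circ$ In general, $|\K_F|\lesssim h^{-n}\bigl(\rho^{-1/2}+T\log(2+\rho)\bigr)$.
\end{pro}

\begin{proof}
By taking adjoints we may assume $\tau>0$.

$1^\circ$. Let $A=P^{1/d}$ and $a=(p^0)^{1/d}$. For $|\sigma|<\sigma_0$, the kernel of $e^{-i\sigma A}$ is, locally and up to a smooth function,
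$$
\int e^{i(\varphi(x,y,\xi)-\sigma a(y,\xi))}q(\sigma,x,y,\xi)\dd\xi,
$$
with $\varphi$ real and homogeneous of degree 1, and $q$ a symbol of order 0. This is H\"ormander's parametrix \cite{H68}; in a bundle the only change is that the transport equations are matrix valued.

We have $F=\int\check f(\sigma)e^{-i\sigma A}\dd\sigma$ with $f(\mu)=e^{-i\tau\mu^d}\chi(h^d\mu^d)$ for $\mu>0$, and $f=0$ elsewhere. If $T_0$ is small, integration by parts shows that $\check f$ is negligible in all Schwartz seminorms on $|\sigma|\ge\sigma_0/2$. So we can insert a cutoff $\beta\in C_c^\infty(\,]-\sigma_0,\sigma_0[\,)$. The smooth remainder contributes negligibly, since $\mu\asymp1/h$ on $\supp f$. Write $\beta q=\int e^{-i\sigma\nu}q_\nu\dd\nu$, where the symbols $q_\nu$ decrease rapidly in $\nu$. The kernel becomes
$$
\iint e^{i\varphi(x,y,\xi)}f(a(y,\xi)+\nu)q_\nu(x,y,\xi)\dd\xi\dd\nu.
$$
The part $|\nu|\ge h^{-1/2}$ is negligible. In the rest $|\xi|\asymp1/h$, and the second derivative of $\varphi-\tau(a+\nu)^d$ with respect to $|\xi|$ has size $\asymp\rho h^2$. Van der Corput's lemma in $|\xi|$ gives the claim.

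$2^\circ$. Fix $y$, coordinates in which $y=0$, and an orthonormal frame. All choices below can be made uniformly in $y$. Let $\delta_y$ be the point mass at $y$ times a unit vector, and put
$$
\E=\{G\delta_y: G\in\A_T\},\qquad u(\sigma)=e^{-i\sigma P}\chi(h^dP)\delta_y\in\E\quad(0\le\sigma\le\tau).
$$
Let $\zeta$ be a cutoff in the chart, equal to 1 near $0$. By Lemma \ref{comm} $3^\circ$ it suffices to estimate $\zeta u(\tau)$. We need two properties of $\E$.

First, let $v\in\E$ be supported in a fixed compact part of the chart, and put $\tilde v(\xi)=\hat v(\xi/h)$. Then
\begin{equation}\label{avg}
T^{-n}\int_{|\xi-\xi_0|\le T}|\tilde v(\xi)|^2\dd\xi\lesssim1\quad\text{for all }\xi_0.
\end{equation}
Indeed, write $v=G\delta_y$ with the kernel of $G$ supported in the chart, and let $W=(1+|hD-\xi_0|^2/T^2)^n$. Commuting the differential operator $W$ to the left, we see that $W^{-1}GW$ is uniformly bounded on $L_2$. Thus $\|W^{-1}v\|_2\lesssim\|W^{-1}\delta_y\|_2$, which gives \eqref{avg}.

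Second, if $R$ is classical of order $d$ and its principal symbol vanishes over $y$, then
\begin{equation}\label{van}
Ru(\sigma)\in h^{-d}T\E.
\end{equation}
To see this, write $R=\sum\varphi_jR_j+R'$ with $\varphi_j(y)=0$, $R_j$ of order $d$ and $R'$ of order $d-1$. Then use Lemma \ref{comm} and the identity $\varphi_jG\delta_y=[\varphi_j,G]\delta_y$.

Now choose a test operator $hX$ with $X=x\cdot\partial_x$ near $\supp\zeta$, and let $w(\sigma)=(X-id\sigma P)u(\sigma)$. Then
$$
(\partial_\sigma+iP)w=-i([X,P]+dP)u.
$$
By Euler's identity, \eqref{van} applies to $[X,P]+dP$. Moreover $w(0)\in\E$, since $X\delta_y=-n\delta_y$ and $[X,\chi(h^dP)]\in\A_h$. Let $\Pi=\chi_1(h^dP)$, with $\chi_1$ as in the proof of Lemma \ref{comm}. Duhamel's formula gives $\Pi w(\tau)\in(1+\rho T)\E$, while $(I-\Pi)w=[X,\Pi]u\in\E$. Hence
\begin{equation}\label{scal}
(X-id\tau P)u(\tau)\in(1+\rho T)\E.
\end{equation}

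Put $p(\xi)=p^0(0,\xi)$, and let $p(D)$ be the corresponding multiplier, smoothed near $\xi=0$. If $\zeta_1=1$ near $\supp\zeta$, then \eqref{van} applies to $\zeta P-\zeta_1p(D)\zeta$, and $(1-\zeta_1)p(D)\zeta u$ is negligible. Multiply \eqref{scal} by $\zeta$ and take Fourier transforms. Since the values of $p$ along a ray commute, we obtain on any fixed annulus
$$
\widetilde{\zeta u(\tau)}(\xi)=e^{-i\rho p(\xi)}b(\xi),
$$
where both $b$ and $(1+\rho T)^{-1}\xi\cdot\partial_\xi b$ satisfy \eqref{avg}. By the last assertion of Lemma \ref{comm} $1^\circ$, there is $\psi\in C_c^\infty(\,]0,\infty[\,)$ such that
\begin{equation}\label{osc}
\zeta u(\tau)(x)=(2\pi h)^{-n}\int e^{i\rho(z\cdot\xi-p(\xi))}\psi(|\xi|)b(\xi)\dd\xi+O(h^{1-n}),\qquad z=x/T.
\end{equation}

Write $\xi=s\omega$ with $|\omega|=1$, and diagonalize $p(\omega)$ for each $\omega$. Its ordered eigenvalues $p_j(\omega)$ are Lipschitz functions. The $j$-th phase has $s$-derivative $\rho Z$, where
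$$
Z=z\cdot\omega-ds^{d-1}p_j(\omega),\qquad|\partial_sZ|\asymp1.
$$
In a fixed annulus, the set $\{|Z|\le\kappa\}$ meets each ray in length $\lesssim\min\{\kappa,1\}$, and only meets rays with $|z\cdot\omega|\lesssim1+\kappa$. Its measure is therefore $\lesssim\kappa/(1+|z|)$. As $Z$ has Lipschitz constant $\lesssim1+|z|$, the $T$-neighborhood of this set has measure $\lesssim\kappa+T$. So \eqref{avg} gives
$$
\int_{|Z|\le\kappa}|b|\dd\xi\lesssim\kappa,\qquad\int_{|Z|\le\kappa}|\partial_sb|\dd\xi\lesssim(1+\rho T)\kappa\qquad\text{for }\kappa\ge T.
$$
Take $\kappa=\rho^{-1/2}+T$. Split the integral in \eqref{osc} by a smooth cutoff in $Z/\kappa$, and integrate by parts once in $s$ where $|Z|\ge\kappa$. Summing over dyadic ranges of $|Z|$, we bound the integral by a constant times
$$
\kappa+\frac1\rho\int_{|Z|\ge\kappa}\Bigl(\frac{|b|}{Z^2}+\frac{|b|+|\partial_sb|}{|Z|}\Bigr)\dd\xi
\lesssim\kappa+\frac1{\rho\kappa}+\frac{1+\rho T}\rho\log(2+\rho).
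$$
Since $h\le T$, this proves $2^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $|t|\ge1$, the part of the right-hand side of \eqref{P} that contains $d(x,y)$ is $\asymp1$. For $\operatorname{Re}t\ge1$ the estimate thus follows from $V(t)=V(\frac12)V(t-1)V(\frac12)$. For $\operatorname{Re}t\le1$ the exponential factor can be ignored. All the stated exponents are at least $n+d-1$, so by \eqref{off} it remains to show
\begin{equation}\label{goal}
|\K_V|\lesssim\varepsilon^{-N}(1+|t|^{-n/d}).
\end{equation}
If $d\ge1$ or $\varepsilon\ge\frac12$, this follows from \eqref{on}.

Let $d<1$ and $\varepsilon<\frac12$, so that $|t|/2\le|\tau|\le|t|$. We sum \eqref{dyad}, using \eqref{sum}. The terms with $\rho\le2$ contribute $O(|t|^{-n/d})$. For those with $h\rho>T_0$ we have $h^{-n}\lesssim\rho^n$, so they contribute $O(\varepsilon^{-n})$. Proposition \ref{disp} applies to all others. Its first term, $h^{-n}\rho^{-1/2}=|t|^{-n/d}\rho^{n/d-1/2}$, contributes $O(|t|^{-n/d}\varepsilon^{-(n/d-1/2)})$. This proves \eqref{goal} with $N=N_*$ for scalar $p^0$.

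For general systems there is the further term
$$
h^{1-n}\rho\log(2+\rho)=|t|^{-(n-1)/d}\rho^{1+(n-1)/d}\log(2+\rho).
$$
Its contribution satisfies \eqref{goal} for every $N>1+\frac{n-1}d$. Finally, $1+\frac{n-1}d<N_*$ for $d<\frac23$, and $1+\frac{n-1}d\ge N_*$ for $\frac23\le d<1$.
\end{proof}

\section{Lower bounds for the exponent: constant coefficients and systems on the circle}

From now on we assume, as we may, that $N\ge0$.

\begin{pro}\label{flat}
Let $d\le1$. There is a scalar $P$ on $(\R/2\pi\mathbb Z)^n$ for which \eqref{P} implies $N\ge\frac nd-\frac12$ if $d<1$, and $N\ge n$ if $d=1$.
\end{pro}

\begin{proof}
Let $P=p(D)$, where $p>0$ is classical and elliptic, with $p(\xi)=\xi_1^d$ for $\xi_1\ge\max\{1,|\xi'|\}$. Let $u$ have Fourier coefficients $\chi_1(\xi_1/\lambda)\chi_2(\xi'/\lambda)$, with nonnegative bump functions supported in $]1,2[$ and in the unit ball. Then $\|u\|_1\lesssim1$. For $t=\lambda^{-d}+i$, \eqref{P} gives $\|V(t)u\|_\infty\lesssim\lambda^{dN}$.

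On the other hand $V(t)u=u_1(x_1)u_2(x')$, with $u_2(0)\asymp\lambda^{n-1}$. If $d=1$, then $u_1(1)\asymp\lambda$. If $d<1$, Poisson summation and integration by parts show that $u_1$ is negligible outside an interval of length $C\lambda^{d-1}$. Since $\|u_1\|_2^2\asymp\lambda$, we get $\|u_1\|_\infty\gtrsim\lambda^{1-d/2}$.
\end{proof}

As $N_*=\max\{\frac nd-\frac12,n+(d-1)_+\}$, it remains to exclude $N<n+(d-1)_+$ for $d\ne1$. We do this by showing that the kernel in the next lemma can be almost as large as $\lambda^n$.

\begin{lem}\label{red}
Suppose that $P$ satisfies \eqref{P}. Let $\lambda\to\infty$ along a sequence, let $T=\lambda^{o(1)}$, and let $\lambda^{1/2}\le\Delta\le c\lambda$ with $c=c(d)$ small. Fix $\psi\in C_c^\infty(\,]-1,1[\,)$ and put
\begin{equation}\label{f}
\tau=T\lambda^{1-d}/d,\qquad f(\mu)=e^{-i\tau\mu^d}\psi((\mu-\lambda)/\Delta).
\end{equation}
Then $\check f$ is negligible in all Schwartz seminorms outside $[T/2,2T]$, and
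$$
|\K_{f(P^{1/d})}(x,y)|\le\lambda^{N-(d-1)_++o(1)}d(x,y)^{-n-d}.
$$
\end{lem}

\begin{proof}
The first claim follows by integration by parts, since $\partial_\mu(\tau\mu^d)=T(\mu/\lambda)^{d-1}$. For the second, let $g(\nu)=e^{\nu/\lambda^d}\psi((\nu^{1/d}-\lambda)/\Delta)$ and $\Delta'=\Delta\lambda^{d-1}$. Then $|\check g(\sigma)|\lesssim\Delta'(1+\Delta'|\sigma|)^{-m}$ for all $m$, and
$$
f(P^{1/d})=\int\check g(\sigma)V(t_\sigma)\dd\sigma,\qquad t_\sigma=\lambda^{-d}+i(\tau+\sigma).
$$
Here $|t_\sigma|\lesssim\tau(1+\Delta'|\sigma|)$. By \eqref{P}, the kernel of $V(t_\sigma)$ is $\lesssim(\lambda^d|t_\sigma|)^N\min\{1,|t_\sigma|\}d(x,y)^{-n-d}$. Integrate in $\sigma$.
\end{proof}

The next lemma reproduces a polynomial phase on a very long interval by a short product of matrix exponentials. Let $\Sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and let $[\nu]$ be the integer part of $\nu$.

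\begin{lem}\label{circ}
For each $m$ there is $C$ with the following property. For every $k\ge2$ and every real polynomial $q$ of degree at most $m$,
$$
2^{-k}\int_0^{2^k}|Y(\nu)-e^{iq([\nu])\Sigma_3}|\dd\nu\le C/k
$$
for some product $Y(\nu)$ of at most $k^C$ factors, each a constant unitary matrix or of the form $e^{i\nu H}$ with $H=H^*$, $|H|\le k^C$.
\end{lem}

\begin{proof}
Let $\epsilon_0(\nu),\dots,\epsilon_{k-1}(\nu)$ be the binary digits of $[\nu]$. Since $\epsilon_j=\frac12(1-(-1)^{\epsilon_j})$,
$$
q([\nu])=\sum_{|S|\le m}c_S\prod_{j\in S}(-1)^{\epsilon_j},\qquad c_S\in\R.
$$
Put $R_j=e^{i\pi\epsilon_j\Sigma_1/2}=(i\Sigma_1)^{\epsilon_j}$ and $R_S=\prod_{j\in S}R_j$. As $\Sigma_1$ and $\Sigma_3$ anticommute,
$$
e^{iq([\nu])\Sigma_3}=\prod_{|S|\le m}R_Se^{ic_S\Sigma_3}R_S^{-1}.
$$
This product contains $O(k^m)$ factors $R_j^{\pm1}$, and it suffices to approximate those.

The digit $\epsilon_j$ is a fixed periodic step function of $2^{-j-1}\nu$. Replacing it by its Fourier sum of order $J$ causes a mean error $O(J^{-1/2})$. It turns $R_j$ into a product of $J+1$ factors $e^{ic(\cos\vartheta)\Sigma_1}$, with $c$ bounded and $\vartheta$ an affine function of $\nu$ of slope $O(J)$. Now
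$$
2(\cos\vartheta)\Sigma_1=\sum_\pm e^{\pm i\vartheta\Sigma_3/2}\,\Sigma_1\,e^{\mp i\vartheta\Sigma_3/2}.
$$
So Lie's product formula with $J^2$ steps approximates each factor, with error $O(J^{-2})$, by $O(J^2)$ factors of the permitted kind. All factors are unitary, so the errors add up to $O(k^mJ^{-1/2})$. Take $J=k^{2m+2}$.
\end{proof}

\begin{thm}\label{circle}
Let $d>0$ and $0<\delta<\frac12$. There is a $2\times2$ system $P$ of order $d$ on $\R/2\pi\mathbb Z$ for which \eqref{P} implies $N\ge1+(d-1)_+-\delta$.
\end{thm}

\begin{proof}
For large $k$ let $I_k=[\frac1{k+1},\frac1k]$ and $T=|I_k|$. Define $\lambda=\lambda_k$ by $\lambda^{1-2\delta}=2^k$, and let $\Delta=\lambda^{1-\delta}$. Take $\tau$ and $f$ as in \eqref{f}, with $\psi\ge0$ a bump function in $]0,1[\,$. On $\supp f$, the variable $\nu=\lambda^{-\delta}(\mu-\lambda)$ lies in $[0,2^k]$.

The function $\tau\mu^d-T\mu$ has $\nu$-derivative $O(T)$ on this interval. It differs from its Taylor polynomial $q(\nu)$ of a fixed degree $m>1/\delta$ by $O(\lambda^{1-(m+1)\delta})$. Hence $\tau\mu^d-T\mu=q([\nu])+o(1)$ uniformly. Let $Y$ be given by Lemma \ref{circ}. Moving all constant factors to the left, we can write
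$$
Y(\nu)=U_k\,e^{i\mu H_{k,l}}\cdots e^{i\mu H_{k,1}},\qquad l\le k^C,\quad|H_{k,j}|\le k^C\lambda_k^{-\delta},
$$
with $U_k$ unitary and $H_{k,j}$ Hermitian.

Divide $I_k$ into $l$ equal intervals, and let $\beta_{k,j}$ be a rescaled standard bump function of integral 1 in the $j$-th of them. Put $w=I+\sum_{k\ge k_0}\sum_j\beta_{k,j}H_{k,j}$. Since $\lambda_k^{-\delta}$ decays exponentially, $w$ is smooth, and $\frac12\le w\le2$ if $k_0$ is large. We take
$$
\mathcal D=w^{-1/2}D_xw^{-1/2},\qquad P=|\mathcal D|^d.
$$

Let $y$ and $x$ be the left and right endpoints of $I_k$. We have $f(P^{1/d})=f(\mathcal D)+f(-\mathcal D)$, and up to a negligible error $\check f$ is supported in $[T/3,3T]$. The group $e^{-i\sigma\mathcal D}$ propagates to the right, with speed at most 2. So $f(-\mathcal D)$ has negligible kernel at $(x,y)$, and the kernel of $f(\mathcal D)$ there can be computed from the periodic operator on the line.

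Let $\partial_xY_\mu(x,y)=i\mu w(x)Y_\mu(x,y)$ with $Y_\mu(y,y)=I$. For $\pm\operatorname{Im}\mu>0$, the resolvent on the line has kernel $\pm i1_{\pm(x-y)>0}\,w(x)^{1/2}Y_\mu(x,y)w(y)^{1/2}$. At our two points $w=I$ and $Y_\mu(x,y)=e^{i\mu T}U_k^{-1}Y(\nu)$. By Stone's formula, the kernel is
$$
\frac1{2\pi}U_k^{-1}\int\psi\Bigl(\frac{\mu-\lambda}\Delta\Bigr)e^{-i(\tau\mu^d-T\mu)}Y(\nu)\dd\mu.
$$
The upper left entry of the integral is $\Delta(\int\psi+o(1))$. Since $d(x,y)=\lambda^{o(1)}$, Lemma \ref{red} gives $1-\delta\le N-(d-1)_+$.
\end{proof}

\section{Lower bounds for the exponent: scalar operators}

The following result completes the proof of Theorem \ref{B}.

\begin{thm}\label{scalar}
Let $n\ge2$, $d\ne1$ and $0<\delta<\frac12$. There is a scalar $P$ of order $d$ on an $n$-dimensional torus for which \eqref{P} implies $N\ge n+(d-1)_+-\delta$.
\end{thm}

The plan is to send a wave of frequency $\mu$ about $\log\mu$ times around the torus. Each turn applies an operator in a transversal variable $x$. Iteration of a baker's map multiplies the wave by a grating whose frequency $\Omega$ does not depend on $\mu$. This deflects the wave by the angle $\Omega/\mu$, after which a homogeneous Hamiltonian can give it a phase that is nonlinear in $\mu$. We first arrange this with absorbing cutoffs, and then remove the absorption by subharmonicity.

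Fix a positive integer $q$ and a multiple $L$ of 4, both so large that
\begin{equation}\label{qL}
\frac3{q+3}+\frac{80\log2}{\log L}<\delta.
\end{equation}
A length $\ell$ will be chosen later. For $k\to\infty$ put
\begin{gather*}
\lambda=L^{(q+3)k},\quad\Delta=L^{(q+1)k},\quad\Omega=2\pi L^{qk},\quad X_k=1+\tfrac1k,\quad\xi_k=L^{-4k}X_k-\Omega/\lambda,\\
m_k=(4q+8)k+5,\qquad T=T_k=\ell m_k,\qquad\tau=T\lambda^{1-d}/d.
\end{gather*}
All cutoffs below take values in $[0,1]$. Let $\alpha\in C_c^\infty(\,]-\frac12,\frac12[\,)$ equal 1 on $[-\frac25,\frac25]$, and let $\chi\in C_c^\infty(\,]\frac1L,1[\,)$ equal 1 near $[\frac2L,\frac34]$. Set
$$
\alpha_k(\mu)=\alpha((\mu-\lambda)/\Delta),\qquad w_\mu(x)=e^{i\mu\xi_kx}\chi(x),\qquad(\tr_jw)(x)=w(x-3j).
$$
For a family $S=(S_\mu)$ of operators on $L_2(\R)$ we define
$$
J_k(S)=\sum_{m=0}^{3m_k}\int\alpha_k(\mu)^2e^{i(m\ell\mu-\tau\mu^d)}(S_\mu^m\tr_1w_\mu,\tr_6w_\mu)\dd\mu,\qquad
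\Gamma(S)=\limsup_{k\to\infty}\frac{\log|J_k(S)|}{\log\lambda}.
$$

We write $h=1/\mu$, and $c^w$ for the semiclassical Weyl quantization of $c$. Let $H$ and $b$ be real smooth functions of $(r,x,\xi)$ that are 1-periodic in $r$ and vanish for $|r|\le\frac14$. Assume that outside a compact set of $(x,\xi)$, $H$ vanishes and $b$ depends only on $r$. Let $U_\mu(r)$ solve
$$
(D_r+\mu H^w+b^w)U_\mu(r)=0,\qquad U_\mu(0)=I.
$$
We call the unitary family $U=(U_\mu(1))$ the \emph{monodromy} of $(H,b)$.

\begin{pro}\label{susp}
There is an absolute constant $C_0$ such that the conclusion of Theorem \ref{scalar} holds whenever some pair $(H,b)$ satisfies
\begin{equation}\label{ell}
\ell\ge C_0\bigl(1+\sup(|H|+|\xi\partial_\xi H|)\bigr)
\end{equation}
and has a monodromy with $\Gamma(U)\ge1-\delta$.
\end{pro}

\begin{proof}
\emph{Step 1: a first order operator.} Let $H_\ell(s,x,\xi)=\ell^{-1}H(s/\ell,x,\xi)$, and define $b_\ell$ likewise. Choose $R\ge20$ such that the compact set above lies in $\{|x|,|\xi|<R\}$. Let $M$ be the torus with coordinates $(s,x,x')$, $x'\in\R^{n-2}$, with period $\ell$ in $s$ and $10R$ in the other variables. The dual variables are $(\eta,\xi,\xi')$.

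For $\eta>0$ define $a_0>0$ by
$$
\eta=a_0\bigl(1-H_\ell(s,x,\xi/a_0)\bigr).
$$
By \eqref{ell}, the $a_0$-derivative of the right-hand side lies in $[\frac12,\frac32]$. So $a_0$ is smooth and homogeneous of degree 1. Put
$$
\rho=(1-H_\ell+\xi\partial_\xi H_\ell)^{1/2},\qquad a_1=(b_\ell/\rho^2)(s,x,\xi/a_0).
$$
Let $A$ be a selfadjoint classical $\psi$do on $M$ with positive principal symbol, whose Weyl symbol is $a_0+a_1$ for large $\eta$ in the cone $|\xi|+|\xi'|\le10R\eta$. By a smoothing modification we can assume $A>0$.

Let $p=\eta-1+H_\ell$. Then $a_0-1=\kappa p$, with $\kappa$ smooth and $\kappa=\rho^{-2}$ on $\{p=0\}$. Microlocally in the cone,
\begin{equation}\label{fact}
(hA-1)\rho^w=(\kappa\rho+hc_1)^w(p^w+hb_\ell^w)+O(h^2)
\end{equation}
for a suitable symbol $c_1$. Indeed, the terms of order $h$ on the two sides are
$$
\tfrac1{2i}\{\kappa p,\rho\}+a_1\rho\quad\text{and}\quad\tfrac1{2i}\{\kappa\rho,p\}+\kappa\rho b_\ell+c_1p.
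$$
On $\{p=0\}$ both equal $\frac1{2i}\rho^{-2}\{p,\rho\}+b_\ell/\rho$, so we can solve for $c_1$.

Let $v(x')$ be a Fej\'er kernel with frequencies of size at most $\lambda$, with $\|v\|_1\lesssim1$ and $\|v\|_2^2\asymp\lambda^{n-2}$; for $n=2$ let $v=1$. For real $s$ with $|s|\le4T$, put
$$
\Psi_\mu=e^{i\mu s}\bigl(U_\mu(s/\ell)\tr_1w_\mu\bigr)(x)\,v(x').
$$
It solves $(p^w+hb^w_\ell)\Psi_\mu=0$. A semiclassical cutoff equal to 1 on $\{|x|,|\xi|\le R\}$ commutes with $H^w$ and $b^w$ up to negligible errors. Therefore $\Psi_\mu$ is microlocalized in $\{|x|,|\xi|\le R,\ |\xi'|\le2,\ p=0\}$. In particular we may cut it off in $x$ and regard it as periodic in $x$. By \eqref{fact} and unitarity of $U_\mu(r)$,
\begin{equation}\label{quasi}
\|(A-\mu)\rho^w\Psi_\mu\|_2\lesssim\lambda^{-1}\|v\|_2\quad\text{uniformly on each period in }s.
\end{equation}

\emph{Step 2: the wave group.} Define
$$
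u_j=v\int e^{i\mu s}\alpha_k(\mu)\tr_jw_\mu\dd\mu,\qquad W(\sigma)=\int e^{-i\mu\sigma}\alpha_k(\mu)\rho^w\Psi_\mu\dd\mu.
$$
The $u_j$ are negligible for $|s|\ge1$, and are regarded as functions on $M$. They satisfy $\|u_j\|_2\asymp\Delta^{1/2}\|v\|_2$. We claim that
\begin{equation}\label{speed}
W(\sigma)\text{ is negligible where }|s-\sigma|\ge(\ell+|s|)/10.
\end{equation}

Consider $\int e^{-i\mu\sigma}\alpha_k(\mu)U_\mu(r)\tr_1w_\mu\dd\mu$ as a function of $(\sigma,x)$. At $r=0$ it is negligible for $|\sigma|\ge1$. It evolves in $r$ under a semiclassical Hamiltonian with parameter $1/\lambda$ and principal symbol $\alpha(\nu-1)\nu H(r,x,\xi/\nu)$, where $-\nu$ is dual to $\sigma$. The flow moves $\sigma$ with speed at most $c_H=C\sup(|H|+|\xi\partial_\xi H|)$. By Egorov's theorem, the $\sigma$-interval outside which the function is negligible grows by at most $c_H+1$ on each side during one period. The errors are uniform by translation invariance in $\sigma$, and they add up over the periods by unitarity. Since $\rho^w$ is pseudolocal in $(\sigma,x)$, \eqref{speed} follows from \eqref{ell} with $C_0$ large.

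Let $W^\circ$ be the periodization in $s$ of $\vartheta(s)W$, where $\vartheta=1$ on $[-\frac\ell4,3T+\frac\ell4]$ and $\supp\vartheta\subset[-\frac\ell2,3T+\frac\ell2]$. By \eqref{speed}, $W^\circ(0)-u_1$ is negligible, and so is the error caused by $\vartheta$ for $0\le\sigma\le2T$. By \eqref{quasi} and Plancherel's theorem in $\sigma$, $(D_\sigma+A)W^\circ$ has norm $\lesssim k\lambda^{-1}\Delta^{1/2}\|v\|_2$ in $L_2([0,2T]\times M)$. Duhamel's formula gives
$$
\|e^{-i\sigma A}u_1-W^\circ(\sigma)\|_2\lesssim k^2\lambda^{-1}\Delta^{1/2}\|v\|_2,\qquad0\le\sigma\le2T.
$$

Let $f(\mu)=e^{-i\tau\mu^d}\alpha((\mu-\lambda)/(c\lambda))$, with $c$ as in Lemma \ref{red}. Then $\check f$ is negligible outside $[0,2T]$, so $\|\check f\|_1\lesssim(T\lambda)^{1/2}$ by the Cauchy--Schwarz inequality. Integrate against $\check f$ and take the inner product with $u_6$. For $|s-m\ell|\le\ell/4$ we have $\rho=1$ and $U_\mu(s/\ell)=U_\mu(1)^m$. So Plancherel's theorem in $s$ yields
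\begin{equation}\label{elem}
(f(A)u_1,u_6)=\|v\|_2^2\bigl(2\pi J_k(U)+O(k^3\lambda^{1/2})\bigr).
\end{equation}

\emph{Step 3: focusing.} Let $\varphi(x)$ be real, smooth and periodic, with $\varphi=(x-3j)^2/2$ on $[3j,3j+1]$ for $j=1,6$. Let $l(\eta,\xi,\xi')$ be a real classical symbol of order 1, equal to $\xi^2/(2\eta)$ for large $\eta$ in the cone. Let $\Lambda$ be the substitution $u\mapsto u(s+\varphi(x),x,x')$ followed by $e^{il(D)}$. It is a unitary Fourier integral operator. By Egorov's theorem, $P=(\Lambda A\Lambda^{-1})^d$ is a positive classical elliptic $\psi$do of order $d$.

The kernel of $e^{iD_x^2/(2\mu)}$ is a constant times $\mu^{1/2}e^{-i\mu(x-y)^2/2}$. With $\tilde x=x-3j$, we thus have for $j=1,6$, up to periodization and a negligible error,
$$
\Lambda u_j=Cv\int e^{i\mu(s-\tilde x^2/2)}\mu^{1/2}\alpha_k(\mu)\,\hat\chi(-\mu(\tilde x+\xi_k))\dd\mu.
$$
The integral is $\lesssim\lambda^{1/2}\Delta(1+\Delta|s-\tilde x^2/2|+\lambda|\tilde x+\xi_k|)^{-m}$ for all $m$. So $\|\Lambda u_j\|_1\lesssim\lambda^{-1/2}$, and $\Lambda u_j$ is negligible for $|x-3j|\ge1$. If $P$ satisfies \eqref{P}, Lemma \ref{red} now bounds
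$$
(f(A)u_1,u_6)=(f(P^{1/d})\Lambda u_1,\Lambda u_6)
$$
by $\lambda^{N-(d-1)_+-1+o(1)}$. By \eqref{elem} and $\delta<\frac12$, its modulus is at least $\lambda^{n-1-\delta-o(1)}$ along a subsequence. This proves the proposition.
\end{proof}

We now define the absorbing system. Choose $0\ne g_0\in C_c^\infty(\,]\frac12,\frac34[\,)$. Let $j$ run through the $L/4$ integers $2,\dots,L/4+1$, and put
\begin{gather*}
G_jw(x)=L^{-1/2}e^{i\mu jx}w\Bigl(\frac{x+j}L\Bigr),\qquad G'w(x)=L^{1/2}w(Lx),\\
B=\sum_j\bigl(\chi(x)\alpha(\xi-j)\bigr)^wG_j,\qquad Z=G'\bigl(\alpha(x/2)\alpha(\xi)\bigr)^w,\\
E=\bigl(g_0(x)\alpha(\xi/L)\bigr)^w,\qquad E'=\bigl(\chi(x)\alpha(\xi)\bigr)^w.
\end{gather*}
Here $B$ is the baker's map, and $Z$ magnifies frequencies. To produce the nonlinear phase, let $K_k=2\pi L^k$, $\Phi(y)=y^{1-d}-d+(d-1)y$, and
\begin{gather*}
\beta_k(X)=\alpha(k^3(X-X_k)),\qquad\beta=\sum_{k\ge10}2^{-k}\beta_k,\\
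\phi(X)=\sum_{k\ge k_0}\alpha\bigl(\tfrac12k^3(X-X_k)\bigr)\,\frac{T_k}d\,\Phi\Bigl(1+\frac{X-X_k}{K_k}\Bigr).
\end{gather*}
In each sum the terms have disjoint supports in $[1,\frac32]$, and all their derivatives decay exponentially in $k$, since $\Phi(1)=0$. So $\beta$ and $\phi$ are smooth. Given $\ell$, we choose $k_0\ge10$ so large that $|\phi|+|\phi'|\le\frac1{10}$. Put
$$
E''=e^{i\mu\phi(hD)}\bigl(\alpha(x/2)\beta(\xi)\bigr)^w,\qquad\mathcal R_k=Z^{4k}E'(B^*)^{qk}EB^{qk}.
$$
The gratings are the functions defined by $g_{l+1}(x)=\sum_jg_l(Lx-j)$. Thus $g_l$ is a sum of $(L/4)^l$ disjoint bumps $g_0(L^lx-p)$ with $p\in\mathbb Z$, and is supported in $[\frac2L,\frac34]$.

\begin{lem}\label{word}
For $\mu\in\supp\alpha_k$, up to a negligible error,
$$
(\mathcal R_k^*E''\mathcal R_kw_\mu,w_\mu)=\frac1{2\pi}\int e^{i\mu\phi(X)}\beta(X)|\hat g_{qk}(\omega)|^2\dd\omega,\qquad X=L^{4k}\Bigl(\xi_k+\frac\omega\mu\Bigr).
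$$
\end{lem}

\begin{proof}
All statements in this proof hold up to negligible errors in $L_2$. These remain negligible after $O(k)$ uniformly bounded operations, since $C^k=\lambda^{O(1)}$. By the spectrum of $w$ we mean the support of $\xi\mapsto\hat w(\mu\xi)$. For $l\le qk$ we have $|g_l^{(m)}|\lesssim L^{qkm}$, and $L^{qk}/\mu$ is bounded by a negative power of $\lambda$. So multiplication by $g_l$ or $\chi$ enlarges the spectrum by at most $\frac1{100}$.

We show by induction on $l\le qk$ that
\begin{equation}\label{grat}
(B^*)^lEB^lw=g_lw\quad\text{if $w$ has spectrum in }[-L/3,L/3].
\end{equation}
This is clear for $l=0$. For such $w$, the spectrum of $G_jw$ lies in $|\xi-j|\le\frac13$. Hence $Bw=\sum_j\chi G_jw$, and this again has spectrum in $[-L/3,L/3]$. By the induction hypothesis, $(B^*)^lEB^{l+1}w=\sum_jg_lG_jw$. The $j$-th term has spectrum in $|\xi-j|\le\frac13+\frac1{100}$, so only the $j$-th term of $B^*$ acts on it. The result is $\sum_jG_j^*g_lG_jw=g_{l+1}w$, which proves \eqref{grat}.

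The operator $E'$ acts as the identity on $g_{qk}w_\mu=e^{i\mu\xi_kx}g_{qk}$. The functions that occur after this are concentrated in $|x|\le\frac34$, so the cutoffs $\alpha(x/2)$ can be dropped. Thus
$$
\mathcal R_kw_\mu=(G')^{4k}\prod_{l=0}^{4k-1}\alpha(L^lhD)\bigl(e^{i\mu\xi_kx}g_{qk}\bigr).
$$
The formula follows by Plancherel's theorem, because $\alpha(L^{-l}X)=1$ for $l\ge1$ and $X\in\supp\beta$.
\end{proof}

\begin{lem}\label{size}
The integral $I_k=\int\alpha_k(\mu)^2e^{i(T\mu-\tau\mu^d)}(\mathcal R_k^*E''\mathcal R_kw_\mu,w_\mu)\dd\mu$ satisfies
$$
|I_k|\asymp2^{-k}16^{-qk}\,\Omega/T\quad\text{for large }k.
$$
\end{lem}

\begin{proof}
Insert Lemma \ref{word}, and put $\Theta=\mu\phi(X)+T\mu-\tau\mu^d$. With $y=\omega\lambda/(\Omega\mu)$ we have $X=X_k+K_k(y-1)$. In particular $y=1+O(L^{-k})$ on $\supp\beta$.

Consider first a term $2^{-l}\beta_l$ of $\beta$ with $l\ne k$. We have
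$$
\partial_\mu^2\Theta=\mu^{-1}K_k^2y^2\phi''(X)-(d-1)T_k\lambda^{1-d}\mu^{d-2}.
$$
On $\supp\beta_l$, either $\phi''=0$ (if $l<k_0$), or $\phi''$ is within a factor 2 of $(d-1)T_lK_l^{-2}$ (if $k_0$ is large). The ratio $K_k^2T_l/(K_l^2T_k)$ is at least $L^2/2$ or at most $2L^{-2}$. So the two terms do not cancel, and $|\partial^2_\mu\Theta|\gtrsim1/\lambda$. For fixed $\omega$, the amplitude $\alpha_k^2\beta_l(X)$ has uniformly bounded variation in $\mu$. By van der Corput's lemma and $\|g_{qk}\|_2\le1$, all these terms together contribute $O(\lambda^{1/2})$. By \eqref{qL} this is of lower order than the claimed size.

On $\supp\beta_k$, the definition of $\phi$ gives exactly
$$
\Theta=\tau\bigl((\omega/\Omega)^{1-d}-1\bigr)\mu^d+(d-1)\tau\lambda^d\,\omega/\Omega.
$$
Substitute $\mu=\lambda+\Delta\mu'$ and $\omega=\Omega(1+\omega'/(T\Delta))$; the Jacobian is $\Omega/T$. On the support, $|\partial_{\mu'}\Theta|\asymp|\omega'|$, and the higher $\mu'$-derivatives are $O(|\omega'|)$. The $\mu'$-derivatives of $\beta_k(X)$ are bounded, since $k^3K_k\Delta/\lambda\to0$. So the integral over $\mu'$ is $O((1+|\omega'|)^{-2})$, uniformly in $k$. For fixed $\omega'$ and $k\to\infty$, we have $\beta_k(X)\to1$ and
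$$
\Theta-(d-1)\tau\lambda^d\to(1-d)\omega'\mu',
$$
where we used $\lambda/\Delta^2\to0$.

By the description of $g_l$, $\hat g_{qk}(\Omega)=4^{-qk}\hat g_0(2\pi)$, and $|\hat g_{qk}|+|\hat g_{qk}'|\lesssim4^{-qk}$. Here $\hat g_0(2\pi)\ne0$, since $g_0\ge0$ is supported in an interval of length $\frac14$. Also $\omega-\Omega\to0$ for fixed $\omega'$. By dominated convergence and Fourier inversion, the contribution of $2^{-k}\beta_k$ has modulus
$$
2^{-k}16^{-qk}\,\frac\Omega T\Bigl(\frac{|\hat g_0(2\pi)|^2}{|1-d|}+o(1)\Bigr).
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
We construct a pair $(H,b)$ to which Proposition \ref{susp} applies.

\emph{Step 1: a single operator.} Let
$$
(B_1,\dots,B_6)=(B,B^*,Z,Z^*,B,B^*),\qquad(E_1,\dots,E_5)=(E,E',E'',E',E).
$$
For $z$ in the torus $\mathbb T^6=\{|z_1|=\dots=|z_6|=1\}$, put
$$
S(z)=\frac12\sum_{j=1}^6z_j\tr_jB_j\tr_j^{-1}+\frac12\sum_{j=1}^5\tr_{j+1}E_j\tr_j^{-1}.
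$$
This operator acts on the six disjoint regions $|x-3j|<\frac65$. It either applies $B_j$ within the $j$-th region, or applies $E_j$ and passes to the next one. In the expansion of $S(z)^m$, products with mismatched regions are negligible, and for $m\le3m_k$ there are only $\lambda^{O(1)}$ of them. Thus $J_k(S(z))$ is a polynomial of degree at most $3m_k$ in each $z_j$, in which the coefficient of $(z_1z_2z_5z_6)^{qk}(z_3z_4)^{4k}$ is $2^{-m_k}I_k$ up to a negligible error.

\emph{Step 2: the Hamiltonian.} Let $\mathcal G$ be the group of operator families
$$
w(x)\mapsto p_0^{1/2}e^{i\mu(p_1x+p_2)}w(p_0x+p_3),
$$
with real parameters independent of $\mu$ and $p_0>0$. They conjugate Weyl symbols exactly by affine symplectic maps. If we omit the factor $e^{i\mu\phi(hD)}$ from $E''$, then $S(z)$ is a finite sum $\frac12\sum_\iota z_\iota G_\iota c_\iota^w$. Here $G_\iota\in\mathcal G$, $z_\iota\in\{1,z_1,\dots,z_6\}$, and $c_\iota$ has values in $[0,1]$ and support in a compact rectangle $Q_\iota$. Let $Q'_\iota$ be the image of $Q_\iota$ under the affine map of $G_\iota$.

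The $Q_\iota$ are pairwise disjoint, and so are the $Q'_\iota$. To check this, note that before translation they all lie in $|x|<1$, and are located as follows:
$$
\begin{array}{c|c|c}
&Q_\iota&Q'_\iota\\\hline
j\text{-th term of }B&j/L<x<(j+1)/L<1/2&|\xi-j|<1/2\\
Z&|\xi|<1/2&|x|<1/L\\
E&x>1/2&\text{the same}\\
E'&x>1/L,\ |\xi|<1/2&\text{the same}\\
E''&\xi\ge1&\text{the same}
\end{array}
$$
Taking adjoints interchanges the columns. In the $j$-th region we need only compare $B_j$ with $E_j$ in the first column, and with $E_{j-1}$ in the second.

There are smooth paths $G_\iota(r)$ in $\mathcal G$ from $I$ to $G_\iota$ along which the images of the $Q_\iota$ stay disjoint. First translate the rectangles so that their centers are multiplied by a factor that grows from 1 to a large number. They stay disjoint, since each lies in the corresponding dilate of itself. When they are far apart, reshape them and move their centers along paths without collisions. Then reverse the first step for the $Q'_\iota$. The parameters $p_2$ can be adjusted freely.

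Each path is generated by a Hamiltonian that is a real combination of $1,x,\xi,x\xi$ with coefficients depending on $r$. Multiply these Hamiltonians by cutoffs with disjoint supports, equal to 1 near the moving rectangles, and add them. Then $G_\iota(r)c_\iota^w$ solves the resulting evolution equation up to a negligible error. By Duhamel's formula, the propagator times $c_\iota^w$ is $G_\iota c^w_\iota$ up to a negligible error.

Follow this by the unit time evolution of $-\phi(\xi)\alpha((x-12)/3)$. Since $|\phi'|\le\frac1{10}$, it acts microlocally as $e^{i\mu\phi(hD)}$ on the rectangle $Q'_\iota$ of $E_3$. On all the other $Q'_\iota$ it acts as the identity. Reparametrize the whole evolution to take place in $\frac12<r<\frac34$. Call its Hamiltonian $H$ and its propagator $U^0$. Then
\begin{equation}\label{SU}
S(z)=U^0\cdot\tfrac12\sum_\iota z_\iota c_\iota^w+O(h^\infty).
\end{equation}
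The paths do not depend on $\ell$, and $|\phi|+|\phi'|\le\frac1{10}$. So $|H|+|\xi\partial_\xi H|$ is bounded independently of $\ell$, and we now fix $\ell$ satisfying \eqref{ell}.

\emph{Step 3: the choice of $z$.} By \eqref{SU}, $S(z)$ is a contraction for large $\mu$. For every family of contractions, $|J_k|\lesssim k\Delta$, and hence $\log|J_k|/\log\lambda\le1$ for large $k$. Mahler's inequality \cite{M62} states that each coefficient of a polynomial $F$ of degree at most $D_j$ in $z_j$ has modulus at most $2^{\sum D_j}\exp\int\log|F|$, the integral being the mean over the torus. By Step 1 and Lemma \ref{size},
$$
\int_{\mathbb T^6}\log|J_k(S(z))|\ge\log|I_k|-19m_k\log2-1.
$$
Divide by $\log\lambda$ and apply Fatou's lemma. With Lemma \ref{size} and \eqref{qL} we get
$$
\int_{\mathbb T^6}\Gamma(S(z))\ge1-\frac3{q+3}-\frac{80\log2}{\log L}>1-\delta.
$$
Fix $z$ with $\Gamma(S(z))>1-\delta$.

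\emph{Step 4: removal of the absorption.} Let $c=\frac12\sum c_\iota$, so that $0\le c\le\frac12$. Choose a real $b_1\in C_c^\infty(\R^2)$ with $e^{-ib_1}=z_\iota$ on $Q_\iota$. For large $\mu$, $c^w$ is selfadjoint with norm at most $\frac23$. Therefore
$$
\widetilde U(\zeta)=U^0e^{-ib_1^w}(c^w+\zeta)(1+\zeta c^w)^{-1}
$$
is holomorphic near the disc $|\zeta|\le1$, and is a contraction on it. By \eqref{SU}, $\widetilde U(0)=S(z)+O(h)$. For two families of contractions that differ by $O(h)$, the values of $J_k$ differ by $O(k^2\Delta/\lambda)=o(1)$. Hence $\Gamma(\widetilde U(0))>1-\delta$.

The function $\log|J_k(\widetilde U(\zeta))|$ is subharmonic, so its value at 0 is at most its mean over the unit circle. By Fatou's lemma again, there is $\zeta$ with $|\zeta|=1$ and $\Gamma(\widetilde U(\zeta))>1-\delta$. For this $\zeta$ we have $(c+\zeta)/(1+\zeta c)=e^{-ib_2}$, with $b_2$ real, smooth, and constant outside a compact set. By the symbol calculus,
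$$
\widetilde U(\zeta)=U+O(h),\qquad U=U^0e^{-ib_1^w}e^{-ib_2^w}.
$$
So $\Gamma(U)>1-\delta$. Finally, $U$ is the monodromy of $(H,b)$, where $b$ applies first $b_2$ and then $b_1$ during $\frac14<r<\frac12$. Condition \eqref{ell} does not involve $b$, so Proposition \ref{susp} applies.
\end{proof}

\end{document}
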